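\documentclass[12pt]{amsart}
\usepackage{amssymb,times,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Equivalent norms on the sphere: a short proof]{A short proof of the
Logvinenko--Sereda theorem for polynomials on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marzo and Ortega-Cerd\`a showed that, for a doubling measure $\mu$ on $\S^d$,
the inequality
\[\int_{\S^d}|Q|^p\,d\mu\le C_p\int_{E_L}|Q|^p\,d\mu,\qquad \deg Q\le L,\]
holds uniformly in $L$ exactly when the sets $E_L$ are relatively dense at
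scale $1/L$. We give a short direct proof, based on Taylor's formula and
Bernstein's inequality for trigonometric polynomials. It covers all
$0<p<\infty$, bounds $C_p$ by a power of the density, and also yields the
weighted uniform version.
\end{abstract}

\maketitle

\section{Introduction}

A band-limited function cannot have almost all of its mass outside a set that
fills a fixed proportion of every large ball. The precise form of this
principle goes back to Logvinenko and Sereda \cite{LS}, see also \cite{HJ}.

\begin{theorem*}[Logvinenko--Sereda]
Let $1\le p<\infty$ and let $E\subset\R^d$ be measurable. The norms of
$L^p(E)$ and $L^p(\R^d)$ are equivalent on the functions with spectrum in a
given ball if and only if $\inf_{x}|E\cap(x+[0,r]^d)|>0$ for some $r>0$.
\end{theorem*}

On the sphere the role of the bandwidth is played by the degree of a
polynomial. The corresponding result was found by Marzo and Ortega-Cerd\`a
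\cite{MO}. For the surface measure $\sigma$ it can be phrased in terms of the
harmonic measure $h_z$ of the unit ball.

\begin{theorem*}[Marzo--Ortega-Cerd\`a]
Let $1\le p<\infty$ and let $E_L\subset\S^d$ be measurable sets. There is a
constant $C_p$ such that
\[\int_{\S^d}|Q|^p\,d\sigma\le C_p\int_{E_L}|Q|^p\,d\sigma\]
for all $L\ge1$ and all polynomials $Q$ of degree at most $L$ if and only if
\[\inf\{h_z(E_L):L\ge1,\ |z|=1-1/L\}>0.\]
\end{theorem*}

Their main theorem, Theorem~\ref{main} below, allows any doubling measure in
place of $\sigma$, including singular ones. The aim of this note is to prove it
in that generality by elementary means.

\subsection{Preliminaries and Statements}

We write $d(u,v)$ for the geodesic distance on $\S^d$, $d\ge1$, and $B(u,s)$
for the open geodesic ball. The space $\Pi_L$ consists of the restrictions to
$\S^d$ of the complex polynomials of degree at most $L$, and
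$\|Q\|_\infty=\max_{\S^d}|Q|$. The notation $a\lesssim b$ means $a\le Cb$, with
$C$ independent of $L$ and of the points and polynomials involved, and $a\sim b$
means $a\lesssim b\lesssim a$.

Along a great circle $\theta\mapsto u\cos\theta+e\sin\theta$, where $e\perp u$
is a unit vector, any $Q\in\Pi_L$ is a trigonometric polynomial of degree at
most $L$. Bernstein's inequality \cite[Ch.~X]{Z} therefore gives
\begin{equation}\label{bernstein}
\Bigl|\frac{d^k}{d\theta^k}Q(u\cos\theta+e\sin\theta)\Bigr|\le
L^k\|Q\|_\infty,\qquad k\ge0.
\end{equation}
This is the only result that we quote in the proof of Theorem~\ref{main}.

\begin{definition}
A nonzero finite Borel measure $\mu$ on $\S^d$ is \emph{doubling} if for some
$\gamma>0$ we have $\mu(B(u,2s))\le2^\gamma\mu(B(u,s))$ for all $u$ and $s>0$.
\end{definition}

In that case every ball has positive measure, and
\begin{equation}\label{doubling}
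\mu(B(u,\lambda s))\le(2\lambda)^\gamma\mu(B(u,s)),\qquad\lambda\ge1.
\end{equation}
We abbreviate $V_L(u)=\mu(B(u,1/L))$.

\begin{definition}
A sequence $\mathcal E=\{E_L\}$ of measurable subsets of $\S^d$ is
$L^p(\mu)$-\emph{Logvinenko--Sereda} if, with $C_p$ independent of $L$,
\begin{equation}\label{LS}
\int_{\S^d}|Q|^p\,d\mu\le C_p\int_{E_L}|Q|^p\,d\mu,\qquad Q\in\Pi_L.
\end{equation}
It is $\mu$-\emph{relatively dense} if, with $r,\varrho>0$ independent of $L$,
\begin{equation}\label{rd}
\mu(E_L\cap B(u,r/L))\ge\varrho\,\mu(B(u,r/L)),\qquad u\in\S^d.
\end{equation}
\end{definition}

For $L=0$, reading $B(u,r/0)$ as $\S^d$, both conditions only ask that
$\mu(E_0)>0$. So we assume $L\ge1$ throughout.

\begin{theorem}\label{main}
Let $\mu$ be a doubling measure and $0<p<\infty$. Then $\mathcal E$ is
$L^p(\mu)$-Logvinenko--Sereda if and only if it is $\mu$-relatively dense.
Moreover, \eqref{rd} implies \eqref{LS} with
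\[C_p= C\varrho^{-1-p/\alpha},\]
where $\alpha>0$ depends only on $d,\gamma,r$, and $C$ only on $d,\gamma,r,p$.
\end{theorem}

The equivalence for $p\ge1$ is the main theorem of \cite{MO}. The range $p<1$
and the bound on $C_p$ come out of our proof with no extra work. The version
with harmonic measure follows from the case $\mu=\sigma$ and the next lemma,
also from \cite{MO}. We recall its proof, which is not needed for
Theorem~\ref{main}.

\begin{lemma}
$\mathcal E$ is $\sigma$-relatively dense if and only if $h_z(E_L)$ is bounded
below by a positive constant for $L\ge1$ and $|z|=1-1/L$.
\end{lemma}

\begin{proof}
If $z=(1-1/L)u$ with $u\in\S^d$, then $|z-v|\sim1/L+d(u,v)$ for $v\in\S^d$, so
the Poisson kernel $(1-|z|^2)|z-v|^{-d-1}$ is comparable to
$L^d(1+Ld(u,v))^{-d-1}$. Hence, with constants depending only on $d$,
\[(1+r)^{-d-1}L^d\sigma(E_L\cap B(u,r/L))\lesssim h_z(E_L)\lesssim
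L^d\sigma(E_L\cap B(u,r/L))+1/r.\]
For fixed $r$ we have $\sigma(B(u,r/L))\sim L^{-d}$. The left inequality gives
one implication, and the right one, with $r$ large, gives the other.
\end{proof}

In \cite{MO} the necessity of \eqref{rd} is obtained from the asymptotics of
Jacobi polynomials. For the sufficiency, the measure is first replaced by a
polynomial weight using results of Dai \cite{Dai}. Harmonic extension and a
method of Luecking \cite{Lue} then lead to a local inequality. This is proved by
contradiction, with normal families, weak-$*$ limits of measures and an analysis
of the limit measure near a real analytic hypersurface. Harmonic extension and
compactness are also the basis of the extensions to the volume measure of a
compact manifold by Ortega-Cerd\`a and Pridhnani \cite{OP} and by Wang, Xu and
Zhang \cite{WXZ}, which we do not recover. Direct arguments on the sphere were
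given by Dicke and Veseli\'c \cite{DV} for the surface measure and by Chen and
Huang \cite{CH} for Hausdorff content, but their constants grow with the degree.
In $\R^d$, a bound by a power of the density is due to Kovrijkine \cite{Kov}.
Unlike him, we do not track the dependence on $r$.

Our proof of the sufficiency rests on two observations. First, after
multiplication by a peak polynomial it is enough to study a polynomial near a
point where its modulus is largest on the whole sphere. Second, near such a
point it is close to a polynomial of \emph{fixed} degree, which makes the set
where it is small porous, and so of small measure.

Each tool has been used before. Powers of the Dirichlet kernel are standard in
the theory of doubling weights \cite{MT,Dai}, and for the necessity we keep the
strategy of \cite{MO} with this simpler test function. Multiplication by a peak
function is a familiar way of passing between uniform and $L^p$ sampling
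inequalities \cite{MO2,OU}. Bernstein's inequality is combined with Taylor
expansions in \cite{Kov}. The covering argument in Lemma~\ref{small} is the
usual one for porous sets \cite{JJ,Kae}, and the conclusion of that lemma is an
estimate of the ``$(C,\alpha)$-good'' type studied by Kleinbock, Lindenstrauss
and Weiss \cite{KLW}. What we contribute is their combination into a direct
proof.

Section~\ref{SecMain} contains the proof of Theorem~\ref{main}. In
Section~\ref{SecUnif} we read off from it the uniform estimates of \cite{MO}.

\section{Main Results}\label{SecMain}

Fix $\mu$ and $p$. The same peak polynomial serves for both implications. Let
$\ell=\lceil(\gamma+d+1)/p\rceil$ and $n=\lfloor L/\ell\rfloor$, and put
\[K_L(u,v)=\Bigl(\frac1{2n+1}\sum_{k=-n}^n\cos k\theta\Bigr)^{\ell}
=\Bigl(\frac{\sin\frac{(2n+1)\theta}2}{(2n+1)\sin\frac\theta2}\Bigr)^{\ell},
\qquad\theta=d(u,v).\]
This is a polynomial of degree at most $L$ in $\cos\theta=\langle u,v\rangle$.
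Thus $K_L$ is symmetric, $K_L(u,\cdot)\in\Pi_L$ and $|K_L|\le K_L(u,u)=1$. Since
$2n+1\ge L/\ell$ and $\sin(\theta/2)\ge\theta/\pi$,
\begin{equation}\label{decay}
|K_L(u,v)|\lesssim(1+Ld(u,v))^{-\ell}.
\end{equation}

\begin{lemma}\label{peak}
For $u\in\S^d$ and $r\ge1$, with constants depending only on $d,\gamma,p$,
\[\int_{\S^d\setminus B(u,r/L)}|K_L(u,v)|^p\,d\mu(v)\lesssim\frac{V_L(u)}r,
\qquad\int_{\S^d}|K_L(u,v)|^p\,d\mu(v)\sim V_L(u).\]
\end{lemma}

\begin{proof}
By \eqref{decay} and \eqref{doubling}, the annulus $2^jr\le Ld(u,v)<2^{j+1}r$
contributes at most a constant times
$(2^jr)^{\gamma-\ell p}V_L(u)\le V_L(u)/(2^jr)$. Summing over $j\ge0$ gives the
first estimate. Its case $r=1$ and $|K_L|\le1$ give the upper bound in the
second. The lower bound holds because $|K_L(u,\cdot)|\ge1/2$ on $B(u,1/(2L))$,
by \eqref{bernstein}.
\end{proof}

\begin{proposition}\label{nec}
An $L^p(\mu)$-Logvinenko--Sereda sequence is $\mu$-relatively dense.
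\end{proposition}

\begin{proof}
Test \eqref{LS} with $Q=K_L(u,\cdot)$. By Lemma~\ref{peak},
\[V_L(u)\lesssim C_p\int_{E_L}|K_L(u,v)|^p\,d\mu(v)\lesssim
C_p\,\mu(E_L\cap B(u,r/L))+\frac{C_p}rV_L(u).\]
For a large $r$, independent of $u$ and $L$, the last term is absorbed by the
left side. Since $V_L(u)\ge(2r)^{-\gamma}\mu(B(u,r/L))$, we get \eqref{rd}.
\end{proof}

For the converse we need two lemmas on the behaviour of a polynomial near its
maximum. The first involves no measure. From now on constants may also depend
on $r$.

\begin{lemma}\label{holes}
Given $r>0$, there are $m\ge1$ and $0<\delta<1$, depending only on $d$ and $r$,
with the following property. Let $P\in\Pi_L$ and $|P(z)|=\|P\|_\infty=1$. If
$u\in B(z,r/L)$ and $0<t\le\delta$, then $B(u,t/L)$ contains a ball
$B(w,2\delta t/L)$ on which $|P|\ge t^m$.
\end{lemma}

\begin{proof}
Choose an integer $m\ge1$ with $r^m/m!\le1/2$. The coefficients of a polynomial
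$S$ on $\R^d$ of degree less than $m$ are bounded by a constant times
$\|S\|=\max_{|y|\le1/2}|S(y)|$, because such polynomials form a
finite-dimensional space. So there is $A=A(d,r)\ge1$ such that, for $0<t\le1$,
\begin{align}
|S(y)|&\le At^{1-m}\|S\|&&\text{if }|y|\le r/t,\label{growth}\\
|S(y)-S(y')|&\le A\|S\|\,|y-y'|&&\text{if }|y|,|y'|\le1.\label{lip}
\end{align}
We take $\delta=1/(8A)$.

Identify $u^\perp$ with $\R^d$ and let $\exp_ux=u\cos|x|+x\sin|x|/|x|$ be the
exponential map. Its inverse is $2$-Lipschitz on the convex cap $B(u,1)$, since
the singular values of its differential are at least $\sin|x|/|x|>1/2$ for
$|x|<1$. Put $\phi(y)=\exp_u(ty/L)$, and let $S$ be the Taylor polynomial of
degree $m-1$ of $P\circ\phi$ at the origin. Lines through the origin are mapped
to great circles, so \eqref{bernstein} and Taylor's formula on each such line
give
\begin{equation}\label{taylor}
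|P(\phi(y))-S(y)|\le\frac{(t|y|)^m}{m!},\qquad y\in\R^d.
\end{equation}
We have $z=\phi(y_0)$ for some $|y_0|<r/t$. Then $|S(y_0)|\ge1/2$ by
\eqref{taylor}, and \eqref{growth} yields
\[\|S\|\ge\frac{t^{m-1}}{2A}=4\delta t^{m-1}\ge4t^m.\]

Pick $a$ with $|a|\le1/2$ and $|S(a)|=\|S\|$, and let $w=\phi(a)$. The ball
$B(w,2\delta t/L)$ lies in $B(u,t/L)$, and each of its points is of the form
$\phi(y)$ with $|y|<1$ and $|y-a|\le4\delta=1/(2A)$. For such $y$, \eqref{lip}
gives $|S(y)|\ge\|S\|/2\ge2t^m$, and then $|P(\phi(y))|\ge t^m$ by
\eqref{taylor}.
\end{proof}

\begin{lemma}\label{small}
Given $r>0$, there is $\alpha=\alpha(d,\gamma,r)>0$ such that, if $P\in\Pi_L$,
$|P(z)|=\|P\|_\infty=1$ and $0<\epsilon\le1$, the set
$F=\{v\in B(z,r/L):|P(v)|<\epsilon\}$ satisfies
\[\mu(F)\lesssim\epsilon^\alpha\mu(B(z,r/L)).\]
\end{lemma}

\begin{proof}
We may assume $F\ne\emptyset$. With $m,\delta$ as in Lemma~\ref{holes}, let
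$N\ge0$ be the integer with $\delta^{(N+1)m}<\epsilon\le\delta^{Nm}$, and set
$U_j=\{v\in\S^d:d(v,F)<\delta^j/L\}$.

Fix $1\le j\le N$ and write $s=\delta^j/L$. Take a maximal family of points
$u_i\in F$ at mutual distances at least $2s$. The balls $B(u_i,s)$ are disjoint
subsets of $U_j$, and the balls $B(u_i,3s)$ cover $U_j$. By Lemma~\ref{holes}
with $t=\delta^j$, each $B(u_i,s)$ contains a ball $B(w_i,2\delta s)$ that
misses $F$. The balls $B(w_i,\delta s)$ are therefore disjoint subsets of
$U_j\setminus U_{j+1}$. With $\Lambda=(8/\delta)^\gamma>1$, \eqref{doubling}
gives
\[\mu(U_j)\le\sum_i\mu(B(w_i,4s))\le\Lambda\sum_i\mu(B(w_i,\delta s))
\le\Lambda\bigl(\mu(U_j)-\mu(U_{j+1})\bigr).\]
Thus $\mu(U_{j+1})\le\delta^{m\alpha}\mu(U_j)$, where $\alpha>0$ is defined by
$\delta^{m\alpha}=1-1/\Lambda$. Since $F\subset U_{N+1}$ and
$U_1\subset B(z,(r+1)/L)$, we conclude that
\[\mu(F)\le\delta^{Nm\alpha}\mu(B(z,(r+1)/L))\lesssim
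\epsilon^\alpha\mu(B(z,r/L)).\qedhere\]
\end{proof}

\begin{proposition}\label{suf}
If \eqref{rd} holds, then \eqref{LS} holds with
$C_p\lesssim\varrho^{-1-p/\alpha}$, where $\alpha=\alpha(d,\gamma,2r)$ is the
exponent of Lemma~\ref{small}.
\end{proposition}

\begin{proof}
Let $P\in\Pi_{2L}$ with $|P(z)|=\|P\|_\infty=1$, and let $B=B(z,r/L)$. By
Lemma~\ref{small}, applied with $2L$ and $2r$, there is
$\epsilon\sim\varrho^{1/\alpha}$ such that the part of $B$ where $|P|<\epsilon$
has measure at most $\varrho\mu(B)/2$. So, by \eqref{rd},
\begin{equation}\label{large}
\mu(\{v\in E_L\cap B:|P(v)|\ge\epsilon\})\ge\frac\varrho2\,\mu(B).
\end{equation}
For $v\in B$ we have $V_L(v)\le\mu(B(z,(r+1)/L))\lesssim\mu(B)$. Hence
$\int_{E_L}|P|^pV_L^{-1}\,d\mu\gtrsim\varrho\epsilon^p$, and by homogeneity
\[\|P\|_\infty^p\lesssim\varrho^{-1-p/\alpha}\int_{E_L}|P(v)|^p\,
\frac{d\mu(v)}{V_L(v)},\qquad P\in\Pi_{2L}.\]
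Given $Q\in\Pi_L$ and $u\in\S^d$, we apply this to $P=Q\,K_L(u,\cdot)$. Since
$P(u)=Q(u)$,
\begin{equation}\label{pointwise}
|Q(u)|^p\lesssim\varrho^{-1-p/\alpha}\int_{E_L}|Q(v)|^p\,
\frac{|K_L(u,v)|^p}{V_L(v)}\,d\mu(v).
\end{equation}
Now integrate with respect to $d\mu(u)$. By Lemma~\ref{peak} and the symmetry
of $K_L$ we have $\int_{\S^d}|K_L(u,v)|^p\,d\mu(u)\lesssim V_L(v)$, and
\eqref{LS} follows.
\end{proof}

Propositions~\ref{nec} and~\ref{suf} together prove Theorem~\ref{main}.

\section{Uniform norm case}\label{SecUnif}

For $\mu=\sigma$ the next result is in \cite{MO}.

\begin{theorem}
If $\mathcal E$ is $\mu$-relatively dense for some doubling measure $\mu$, then
\[\|Q\|_\infty\lesssim\varrho^{-1/\alpha}\sup_{E_L}|Q|,\qquad Q\in\Pi_L.\]
\end{theorem}

\begin{proof}
For $Q\ne0$ and $P=Q/\|Q\|_\infty$, the set in \eqref{large} is not empty.
\end{proof}

A nonzero weight $\omega\ge0$ in $L^1(\sigma)$ belongs to the reverse H\"older
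class $RH_\infty$ if, for some $C$ and almost every $u$,
\begin{equation}\label{rh}
\omega(u)\le\frac{C}{\sigma(B)}\int_B\omega\,d\sigma\qquad
\text{for all balls }B\ni u.
\end{equation}
Such a weight is in $A_\infty$, see \cite{CN} and \cite[Ch.~V]{Stein}. This
means that, for some $c,\beta>0$, the measure $d\mu=\omega\,d\sigma$ satisfies
$\mu(G)/\mu(B)\ge c(\sigma(G)/\sigma(B))^\beta$ for all balls $B$ and all
measurable $G\subset B$. In particular $\mu$ is doubling, and
$\sigma$-relatively dense sequences are $\mu$-relatively dense. The weighted
estimate of \cite{MO} is now a consequence of \eqref{pointwise}.

\begin{corollary}
Let $\mathcal E$ be $\sigma$-relatively dense and $\omega\in RH_\infty$. At
every point $u$ where \eqref{rh} holds,
\[|Q(u)|\,\omega(u)\lesssim\esssup_{v\in E_L}|Q(v)|\,\omega(v),\qquad
Q\in\Pi_L,\]
with a constant depending only on $d$, $\mathcal E$ and $\omega$.
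\end{corollary}

\begin{proof}
Call the right side $M$, and use \eqref{pointwise} with $p=1$ and
$d\mu=\omega\,d\sigma$, so that $\ell\ge\gamma+d+1$. By \eqref{doubling},
$V_L(u)\lesssim(1+Ld(u,v))^\gamma V_L(v)$. Together with \eqref{decay} this
gives
\[|Q(u)|\lesssim M\int_{\S^d}\frac{|K_L(u,v)|}{V_L(v)}\,d\sigma(v)
\lesssim\frac M{V_L(u)}\int_{\S^d}\frac{d\sigma(v)}{(1+Ld(u,v))^{d+1}}
\lesssim\frac M{L^dV_L(u)}.\]
Finally, $\omega(u)\lesssim L^dV_L(u)$ by \eqref{rh}.
\end{proof}

\end{document}
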